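\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\rd}{\mathrm d}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{The H\"older homeomorphisms of a full flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be the full flag manifold of a split real simple Lie algebra $\fg$ not of type $A_1$, $A_2$, or $B_2$, with a Carnot-Carath\'eodory distance. We prove that if $\alpha>2/3$, then every injective $\alpha$-H\"older mapping of a domain of $\cF$ into $\cF$ is induced by an automorphism of $\fg$. No derivatives are assumed, and nothing is assumed about the inverse. For each such $\fg$ the statement fails at $\alpha=1/2$. The proof replaces the Pansu derivative by an analysis of the topological dimension of level sets.
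\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\fg$ be a split real simple Lie algebra with Dynkin diagram $\Gamma$, and let $X_i$, $i\in\Gamma$, be root vectors for the simple roots. They generate a nilpotent Lie algebra $\fn$, stratified by the height of roots. The corresponding simply connected group $\fN$ is the Iwasawa group of $\fg$. The full flag manifold $\cF$ is the set of Borel subalgebras of $\fg$. We identify $\fN$ with its dense open orbit in $\cF$. The left-invariant distribution spanned by the $X_i$ extends to an $\Aut(\fg)$-invariant distribution on $\cF$, called horizontal, and a diffeomorphism preserving it is called a contact mapping. A Riemannian metric on $\cF$ gives a Carnot-Carath\'eodory distance $d$, the infimum of lengths of horizontal curves. A mapping $f$ is $\alpha$-H\"older if $d(f(z),f(z'))\leq Cd(z,z')^\alpha$. Locally this condition is independent of the Riemannian metric.

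For $\fg=\mathfrak{sl}(n,\mR)$, the group $\fN$ consists of the unipotent upper triangular matrices and $\cF$ is the manifold of complete flags in $\mR^n$. In type $G_2$, $\cF$ is the bundle of horizontal directions over the flat $(2,3,5)$-distribution.

In types $A_1$, $A_2$, and $B_2$ the group $\fN$ is the line, the Heisenberg group, and the Engel group, and there are infinite-dimensional families of contact mappings. In the other types the Tanaka prolongation of $\fn$ is $\fg$, by Yamaguchi \cite{Yamaguchi}. This has the following well-known consequence; see also \cite{CDMKR} and \cite[Section 3]{OW}.

\begin{thm}\label{thm:smooth}
If $\fg$ is not of type $A_1$, $A_2$, or $B_2$, then every $C^\infty$-smooth contact mapping between connected open subsets of $\cF$ is the restriction of an element of $\Aut(\fg)$.
\end{thm}

Much work has gone into weakening the smoothness hypothesis in theorems of this kind. For stratified groups with finite-dimensional prolongation, Ottazzi and Warhurst \cite{OW} showed that $C^2$ is enough. Austin \cite{Austin} reached $C^1$ for the flat $(2,3,5)$-distribution, and Lelmi \cite{Lelmi} did so for all such groups. For $\mathfrak{sl}(n,\mR)$, $n\geq4$, and its complex and quaternionic analogues, Kleiner, M\"uller, and Xie \cite{KMXflag} treated horizontal Sobolev mappings with almost everywhere invertible Pansu derivative, the exponent exceeding the homogeneous dimension. Each of these results starts from a derivative of the mapping. We show that on $\cF$ none is needed.

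\begin{thm}\label{thm:main}
Suppose $\fg$ is not of type $A_1$, $A_2$, or $B_2$. Let $\Omega\subset\cF$ be connected and open, and let $f:\Omega\to\cF$ be injective and locally $\alpha$-H\"older with $\alpha>2/3$. Then $f$ is the restriction of an element of $\Aut(\fg)$.
\end{thm}

\noindent The proof is completed at the end of Section \ref{sec:flag}. In particular, such a mapping of complete flags in $\mR^n$, $n\geq4$, comes from a projective transformation, possibly composed with duality.

The exponent does not depend on $\fg$, although the dimension and step of $\fN$ are unbounded. It cannot be lowered to $1/2$ for any $\fg$. Indeed, if $a$ is a long simple root, then right translation by $\exp X_a$ takes horizontal vectors into the first two layers of $\fn$. So this diffeomorphism and its inverse are locally $1/2$-H\"older, and it is not contact.

The first step of the proof also gives a H\"older version of the product rigidity theorem of \cite{KMX}, for factors such as the first Heisenberg group, the Engel group, and the Cartan group.

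\begin{thm}\label{thm:product}
Let $\fL_1,\ldots,\fL_n$ be non-abelian stratified Lie groups with two-dimensional first layers, and let $\Omega_i\subset\fL_i$ be connected and open. If $f:\prod\Omega_i\to\prod\fL_i$ is injective and locally $\alpha$-H\"older with $\alpha>2/3$, then $f$ is a product of mappings, up to a permutation of the factors.
\end{thm}

The problem of describing the H\"older mappings between Carnot-Carath\'eodory spaces was posed by Gromov \cite{Gromov}. Most work on it concerns Euclidean domains, where there are both obstructions \cite{Gromov,BKP,Zust} and constructions \cite{WY,Schikorra}. The result closest to our method is Z\"ust's theorem \cite{Zust} that an $\alpha$-H\"older disk in the first Heisenberg group factors through a tree when $\alpha>2/3$. Wenger and Young \cite{WY} proved that his exponent is sharp. Lemmas \ref{lem:cylinder} and \ref{lem:thin} below adapt the arguments of Gromov and Z\"ust.

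Here is the idea of the proof. Each edge of $\Gamma$ defines a projection of $\cF$ to a partial flag manifold, and this projection collapses H\"older surfaces as in Z\"ust's theorem. If a horizontal coordinate of $f$ varies along an $X_a$-line, we deduce that several of these projections of $f$ are constant on a large continuum. Comparing dimensions shows that $f$ respects the fibration attached to one vertex of $\Gamma$. A blow-up argument then makes $f$ partly rational on the fibers, and an estimate of Schauder type produces one continuous derivative. With that derivative we find a second fibration respected by $f$. Two fibrations are enough to reach Theorem \ref{thm:smooth}. The general plan of first showing that fibrations are respected is also that of \cite{KMXflag}, where it is carried out with the Pansu pullback.

We do not determine the critical exponent, which lies in $[1/2,2/3]$. We also leave open the corresponding question for non-split algebras and for partial flag manifolds, including the five-dimensional one studied in \cite{Austin}. Since we assume injectivity, and a Sobolev mapping need not be $2/3$-H\"older, Theorem \ref{thm:main} does not contain the theorem of \cite{KMXflag}.

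\section{H\"older mappings on a stratified Lie group}\label{sec:basics}

From now on $2/3<\alpha<1$, which loses no generality. Let $\fL$ be a stratified Lie group with Lie algebra $\fl=\bigoplus\fl_i$, identity $o$, dilations $\delta_r$, and left-invariant Carnot-Carath\'eodory distance $d$. We write $e^X$ for $\exp X$. An $X$-segment is a curve $t\mapsto ze^{tX}$ on a compact interval. A \emph{loop} is a closed curve which is Lipschitz for $d$.

We use two standard facts. Given a basis of $\fl_1$, points at distance $r$ are joined by a bounded number of segments in the basis directions, each of length $O(r)$ \cite[Lemma 1.40]{FS}. So local H\"older estimates may be checked on such segments. Also, by dilating, a curve with bounded velocity in the left-invariant distribution $\fl_1\oplus\fl_2$ is locally $1/2$-H\"older.

If $u$ is $\alpha$-H\"older and $v$ is $\beta$-H\"older on $[0,r]$, with $\alpha+\beta>1$, then $\int u\,\rd v$ exists as a limit of Riemann sums \cite{Young}, and
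\begin{equation}\label{eq:young}
\Big|\int_0^r u\,\rd v-u(0)\big(v(r)-v(0)\big)\Big|\leq C[u]_\alpha[v]_\beta\, r^{\alpha+\beta}.
\end{equation}
Thus a smooth $1$-form $\eta$ can be integrated over an $\alpha$-H\"older curve $c$ in $\fL$. The non-horizontal part of $\log(c(t)^{-1}c(t'))$ is $O(|t-t'|^{2\alpha})$, and so
\begin{equation}\label{eq:horizontal}
\int_c\eta=0\quad\text{if $\eta$ vanishes on horizontal vectors.}
\end{equation}

We say that $\eta$ has \emph{order} $w$ if it agrees on horizontal vectors with a smooth form $\tilde\eta$ such that $\rd\tilde\eta(\fl_i,\fl_j)=0$ whenever $i+j<w$. Correcting a form in this way is an idea of Rumin \cite{Rumin}. For example, suppose $\fl_1$ has basis $X_1,X_2$ with $[X_1,X_2]\neq0$. Then every $\eta$ has order $3$: take
\begin{equation}\label{eq:rumin}
\tilde\eta=\eta+\rd\eta(X_1,X_2)\,\theta,
\end{equation}
where $\theta$ is left-invariant, $\theta(\fl_1)=0$, and $\theta([X_1,X_2])=1$.

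\begin{lem}\label{lem:cylinder}
Let $\Omega\subset\fL$ be open and $f:\Omega\to\fL$ locally $\alpha$-H\"older. Let $k\in\{1,2\}$ and let $\eta$ have order $2k+1$. Suppose the closed curves $c_s$ in $\Omega$, $0\leq s\leq1$, satisfy
\[
d(c_s(t),c_{s'}(t'))\leq C\big(|s-s'|+|t-t'|^{1/k}\big),
\]
and $c_0$ is a loop. If $c_1$ is a loop, then $\int_{f\circ c_0}\eta=\int_{f\circ c_1}\eta$. If instead $\eta$ vanishes near the image of $f\circ c_1$, then $\int_{f\circ c_0}\eta=0$.
\end{lem}

\begin{proof}
First let $\gamma:[0,1]\to\fL$ be a closed curve in a fixed compact set, with $\alpha$-H\"older constant $r\leq1$. The pullback of $\rd\tilde\eta$ by $z\mapsto\gamma(0)\delta_rz$ has $C^2$-norm $O(r^{2k+1})$ on a fixed Euclidean ball containing the closed unit ball of $d$. By the Poincar\'e lemma, the pullback of $\tilde\eta$ is an exact form plus a form obeying the same bound. Hence \eqref{eq:young} and \eqref{eq:horizontal} give $\int_\gamma\eta=O(r^{2k+1})$.

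Divide the parameter cylinder into $n$ parts in $s$ and $n^k$ parts in $t$. Join the images of adjacent grid points by geodesics, but retain the arcs of $c_0$, and those of $c_1$ if it is a loop. Each cell gives a loop of length $O(1/n)$. The integrals of $\eta$ over the $f$-images of these loops have sum $O(n^{k+1-(2k+1)\alpha})$, which tends to zero. Interior edges cancel, and both assertions follow.
\end{proof}

Let $V$ be a connected open subset of a stratified Lie group. We call a locally $\alpha$-H\"older mapping $p:V\to\mR^n$ \emph{thin} if $\int_{p\circ c}\eta=0$ for all loops $c$ in $V$ and all smooth $1$-forms $\eta$ on $\mR^n$. We use the same word on left cosets of horizontally generated subgroups. Dimension always means topological dimension; see \cite{HW} for the classical facts used about it.

\begin{lem}\label{lem:thin}
Let $p_1,\ldots,p_l$ be thin on $V$, and let $u:V\to\mR$ be a continuous function which factors through each $p_j$.
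\begin{enumerate}[(i)]
\item For all but countably many $t$, every $p_j$ is constant on every connected subset of $\{u=t\}$.
\item If $u$ is not constant, there is a compact connected set $L\subset V$ with $\dim L\geq\dim V-1$ on which every $p_j$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) it is enough to treat one mapping $p=(p^1,\ldots,p^n)$. Take $q,q'$ in a fixed countable dense subset of $V$, an index $k$, and a rational $r$ with $p^k(q)<r<p^k(q')$. The current $T(\eta)=\int_{p\circ\gamma}\eta$ is the same for all Lipschitz curves $\gamma$ from $q$ to $q'$ in $V$. Its compact support therefore lies in the image of every $p\circ\gamma$. We have $T(\rd(\chi(y^k)))=1$ when $\chi$ rises from $0$ to $1$ in a sufficiently small neighborhood of $r$. So the support contains a point $y$ with $y^k=r$, and $p^{-1}(y)$ separates $q$ from $q'$. Choose one such $y$ for each $(q,q',k,r)$, and let $Y$ be the resulting countable set.

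Suppose $p$ is not constant on a connected set $L$. Choose $z,z'\in L$, an index $k$, and a rational $r$ with $p^k(z)<r<p^k(z')$. Choose $q$ in the component of $\{p^k<r\}$ containing $z$, and $q'$ in the component of $\{p^k>r\}$ containing $z'$. The corresponding $p^{-1}(y)$ separates $z$ from $z'$. Thus $L$ meets $p^{-1}(Y)$, where $u$ takes only countably many values. This proves (i).

For (ii), choose a non-exceptional $t$ strictly between two values of $u$. The set $\{u=t\}$ separates the manifold $V$, so it has dimension at least $\dim V-1$. The same is true of one of its compact subsets, by the sum theorem, and then of a component of that subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $p$ be the component of $f$ in one factor of the target. Forms pulled back from that factor have order $3$, by \eqref{eq:rumin}. Write points of the domain as $(z_i,w)$ with $z_i\in\Omega_i$. By Lemma \ref{lem:cylinder}, if $c$ is a loop in $\Omega_i$, then $\int_{p(c,w)}\eta$ is independent of $w$. Suppose $p(z_i,w)\neq p(z_i,w')$. Multiplying $\eta$ by a cutoff equal to $1$ near the first value and $0$ near the second, we see that these integrals vanish for all loops near $z_i$.

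Suppose such a $z_i$ exists for every $i$. A loop in a product is Lipschitz homotopic to the concatenation of its projections, within the product of their images. So $p$ is thin near $(z_1,\ldots,z_n)$. It is not constant there, since $f$ is open by invariance of domain. Lemma \ref{lem:thin} gives a compact set of codimension at most one on which $p$ is constant. But $f$ embeds this set in a manifold of codimension at least three, which is impossible.

Hence every component of $f$ depends on a single variable. By injectivity every variable occurs.
\end{proof}

The rest of this section supplies the one derivative we shall need. Let $\fH$ be either $\mR^2$ or the Cartan group $\fC$, the free stratified group of step three on two generators. Fix pairwise independent vectors $E_1,E_2,E_3$ in its first layer. Write $[h]$ for the first-layer part of $\log h$, and call a mapping affine if it is an affine function of $[h]$. For an $\mR^2$-valued mapping $g$, put
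\[
\cE_g(h,r)=\inf_{\ell\text{ affine}}\ \sup_{B(h,r)}|g-\ell|.
\]
Fix $0<\beta<1$ and let $w(r)=\max(r^\alpha,r^{1+\beta})$. Comparing best approximations on successive dyadic balls shows that bounds on $|g|$ and $\cE_g/w$ give an interior $\alpha$-H\"older bound on $g$.

\begin{lem}\label{lem:liouville}
Let $\lambda_1,\lambda_2,\lambda_3$ be pairwise independent linear forms on $\mR^2$. Suppose $u:\fH\to\mR^2$ is continuous, $\cE_u(h,r)\leq Cw(r)$ on all balls, and there are constants $c_l$ such that $\lambda_l(u(he^{tE_l})-u(h))=c_lt$ for all $h,t,l$. Then $u$ is affine.
\end{lem}

\begin{proof}
Suppose first that $\fH=\fC$. We begin with a form of the Mautner phenomenon. Let $F$ be uniformly continuous and invariant under right translation by $e^{\mR E}$. Right translation by
\[
e^{nE}e^{tX/n}e^{-nE}=\exp\Big(\tfrac tnX+t[E,X]+\tfrac{nt}2[E,[E,X]]\Big)
\]
changes $F$ by an amount tending uniformly to zero as $n\to\infty$. Now let $E,E'$ be a basis of the first layer, and $Y=[E,E']$. Applying this observation in turn to the pairs $(E,Y)$, $(E,E')$, and $(Y,E')$ shows that $F$ is invariant in the directions $[E,Y]$, $Y$, and $[Y,E']$. So it is invariant under $[\fC,\fC]$.

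For $\zeta$ in the center put $u^\zeta(h)=u(\zeta h)-u(h)$. The bound on $\cE_u$ gives $|u^\zeta|\leq Cw(d(o,\zeta))$ and $\cE_{u^\zeta}\leq Cw$, so $u^\zeta$ is uniformly continuous. Each $\lambda_lu^\zeta$ is invariant under $e^{\mR E_l}$, and hence under $\zeta$. Therefore
\[
n|u^\zeta|=|u^{\zeta^n}|=O(n^{(1+\beta)/2}),
\]
and $u^\zeta=0$. Thus $u$ descends to the Heisenberg group. Repeating the argument with the center of that group reduces us to $\fH=\mR^2$.

Scale the forms so that $\lambda_1+\lambda_2+\lambda_3=0$. As distributions, $E_1\lambda_1u=c_1$ and $E_2E_3\lambda_1u=-E_2E_3(\lambda_2u+\lambda_3u)=0$. So all second derivatives of $\lambda_1u$ vanish. The same holds for $\lambda_2u$.
\end{proof}

The next proof follows the scaling method of Simon \cite{Simon}.

\begin{pro}\label{pro:schauder}
Let $\Lambda$ be a compact set of triples of pairwise independent linear forms on $\mR^2$. Let $g:B(o,R)\subset\fH\to\mR^2$ be $\alpha$-H\"older with constant $C_0$. Suppose that for each ball $B(h,r)\subset B(o,R)$ there is $(\lambda_l)\in\Lambda$ such that
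\[
|\lambda_l(g(y)-g(y'))|\leq C_0r^{1+\beta}
\]
whenever $y,y'$ are joined by an $E_l$-segment in $B(h,r)$. Then there are linear maps $Dg(h)$, continuous in $h$, with
\[
\big|g(y)-g(h)-Dg(h)[h^{-1}y]\big|\leq Cd(h,y)^{1+\beta}
\]
for $h,y\in B(o,R/4)$. The constant $C$ depends on $g$ only through $C_0$, $R$, and $\Lambda$.
\end{pro}

\begin{proof}
We claim there is $K$ such that, if $B(h,Kr)\subset B(o,R)$, then
\begin{equation}\label{eq:decay}
\cE_g(h,r)\leq\frac18\sup_{d(h,h')+tr\leq Kr}\frac{\cE_g(h',tr)}{w(t)}+K^3r^{1+\beta}.
\end{equation}
Otherwise take a counterexample for each $K=n$. Translate and dilate $B(h,r)$ to the unit ball, subtract a best affine approximation, and divide by $\cE_g(h,r)$. The resulting $u_n$ satisfy $\cE_{u_n}(o,1)=1$, $|u_n|\leq1$ on the unit ball, and $\cE_{u_n}(h',t)\leq8w(t)$ when $d(o,h')+t\leq n$. Moreover $\lambda_l(u_n(ye^{tE_l})-u_n(y))=c_{l,n}t+O(n^{\beta-2})$ on segments in $B(o,n)$, for a triple in $\Lambda$ depending on $n$. A subsequence converges locally uniformly to a mapping $u$ as in Lemma \ref{lem:liouville}, with $\cE_u(o,1)=1$. This contradiction proves \eqref{eq:decay}.

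Put $\tau(h)=R-d(o,h)$ and $\omega(r)=r^{1+\beta}+\epsilon r^\alpha$, so that $\omega(tr)\leq w(t)\omega(r)$. For $\epsilon>0$, the number
\[
Q=\sup_{r\leq\tau(h)}\tau(h)^2\,\cE_g(h,r)/\omega(r)
\]
is finite. Terms with $Kr>\tau(h)/2$ are bounded independently of $\epsilon$. To the others we apply \eqref{eq:decay}, in which $\tau(h')\geq\tau(h)/2$. We get $Q\leq Q/2+C$. Letting $\epsilon\to0$ gives $\cE_g(h,r)\leq C\tau(h)^{-2}r^{1+\beta}$. The linear parts of the best approximations on $B(h,r)$ therefore converge at the rate $r^\beta$ as $r\to0$. Their limit $Dg(h)$ is locally $\beta$-H\"older and has the stated property.
\end{proof}

\section{H\"older mappings on an Iwasawa group}\label{sec:flag}

Assume that $\fg$ has rank at least three or is of type $G_2$. We write $i\sim j$ for adjacent vertices of $\Gamma$, and $i^\perp$ for the set of vertices neither equal nor adjacent to $i$. An edge is a pair of adjacent vertices, and a leaf is a vertex with one neighbor. An $X_i$-segment is called an $i$-segment.

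For $S\subset\Gamma$, let $\fN_S$ be the subgroup generated by the $e^{\mR X_i}$ with $i\in S$. Then $\fN_S\cap\fN_T=\fN_{S\cap T}$. Let
\[
\pi_S:\fN\to\fN/\fN_{\Gamma\setminus S}
\]
be the projection, and write $\pi_i=\pi_{\{i\}}$. Its target is diffeomorphic to a Euclidean space. Let $x_i:\fN\to\mR$ be the homomorphism with $X_jx_i=\delta_{ij}$. It factors through $\pi_S$ when $i\in S$. Conversely, by \eqref{eq:horizontal}, if $x_i$ is constant on an $\alpha$-H\"older curve for every $i\in S$, then so is $\pi_S$.

Until the final proof, $\Omega\subset\fN$ is connected and open, and $f:\Omega\to\fN$ is injective and locally $\alpha$-H\"older. By invariance of domain $f$ is open. We put $f_i=x_i\circ f$. We say that $f$ \emph{carries $b$ to $b'$} if $f_{b'}$ is constant on all $c$-segments with $c\neq b$. Equivalently, $f$ locally maps fibers of $\pi_b$ into fibers of $\pi_{b'}$.

For a vertex $b$ write $\fN=\fR\rtimes\fK$. Here $\fK=\fN_{\Gamma\setminus\{b\}}$, and the Lie algebra of $\fR$ is spanned by the root spaces in which $b$ has positive coefficient. This coefficient stratifies $\fR$, and we call the first layer $W$. For $x\in\fR$ and $k\in\fK$ set
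\[
M(xk)=[x]\in W,\qquad v(xk)=\Ad(k)X_b\in W,
\]
where $[x]$ is again the first-layer part of $\log x$. The values of the polynomial $v$ on any nonempty open subset of $\fK$ span $W$. Since $xke^{tX_b}=xe^{tv(k)}k$,
\begin{equation}\label{eq:dM}
\rd M=v\,\rd x_b
\end{equation}
on horizontal vectors, and hence along $\alpha$-H\"older curves. If $i,j$ are distinct neighbors of $b$, then $X_i$ and $X_j$ commute, and the coordinates of $v$ along the root vectors
\begin{equation}\label{eq:coords}
X_b,\quad[X_i,X_b],\quad[X_j,X_b],\quad[X_j,[X_i,X_b]]
\end{equation}
are $1$, $x_i$, $x_j$, and $x_ix_j$. Primes denote the same objects for a vertex $b'$.

In type $G_2$ we always take $a$ long and $b$ short. Then $\fR$ is the Cartan group. Its layers correspond to the roots $\{b,a+b\}$, $\{a+2b\}$, and $\{a+3b,2a+3b\}$.

\begin{lem}\label{lem:move}
Let $z$ lie on an $a$-segment $\gamma\subset\Omega$.
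\begin{enumerate}[(i)]
\item If $S$ is an edge and $\pi_S\circ f$ is not constant on $\gamma$, then it is thin on a neighborhood of $z$ in the coset $z\fN_{\{a\}\cup a^\perp}$.
\item In type $G_2$, if $\pi_b\circ f$ is not constant on $\gamma$, then it is thin on a neighborhood of $z$ in $\fN$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi$ be the projection in question and $\eta$ a $1$-form on its target. In case (i), $\rd\pi^*\eta(X_i,X_j)=0$ unless $\{i,j\}=S$. The correction \eqref{eq:rumin}, with $\theta$ vanishing on all root spaces but one, shows that $\pi^*\eta$ has order $3$.

In case (ii), $\eta$ is a form on the Cartan group. Denote its layers by $W_1,W_2,W_3$. The brackets $\Lambda^2W_1\to W_2$ and $W_1\otimes W_2\to W_3$ are isomorphisms. Adding a form dual to $W_2$, and then one dual to $W_3$, we can therefore make $\rd\eta$ vanish on $W_1\times(W_1\oplus W_2)$. The differential of $\pi$ kills $X_a$ and takes each other root vector into its layer. So the pullback of the corrected $\rd\eta$ vanishes on pairs of root vectors of total height less than $5$. That is, $\pi^*\eta$ has order $5$.

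Put $p=\pi\circ f$, and choose $z'=ze^{s_0X_a}\in\gamma$ with $p(z')\neq p(z)$. Fix a cutoff $\chi$ equal to $1$ near $p(z)$ and $0$ near $p(z')$. For a loop $c$ in a small neighborhood of the stated kind, apply Lemma \ref{lem:cylinder} to $\pi^*(\chi\eta)$ and $c_s=c\,e^{ss_0X_a}$. We may take $k=1$ in case (i), since $X_a$ is central in $\fN_{\{a\}\cup a^\perp}$. We may take $k=2$ in case (ii), since the velocity of $c_s$ lies in the first two layers of $\fn$. The conclusion is $\int_{p\circ c}\eta=0$.
\end{proof}

Put $m(i)=\dim\fN_{i^\perp}$, the number of positive roots of the diagram $i^\perp$.

\begin{lem}\label{lem:count}
If $f_i$ is not constant on some $a$-segment, then $m(a)\leq m(i)$.
\end{lem}

\begin{proof}
Choose a point $z$ near which the restriction of $f_i$ to the segment is not constant. By Lemma \ref{lem:move}, there is a neighborhood $V$ of $z$ in $z\fN_{\{a\}\cup a^\perp}$ on which $\pi_S\circ f$ is thin for every edge $S$ containing $i$. Since $\dim V=m(a)+1$, Lemma \ref{lem:thin} with $u=f_i$ gives a compact set $L\subset V$ of dimension at least $m(a)$ on which all these mappings are constant. Then $f$ embeds $L$ in a coset of $\fN_{i^\perp}$.
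\end{proof}

\begin{pro}\label{pro:first}
There are a leaf $a$, with neighbor $b$, and a vertex $b'$ such that $f$ carries $b$ to $b'$, and $f_i$ is constant on $a$-segments unless $i\sim b'$. In types $G_2$ and $D_4$ we have $b'=b$. In all other types $b$ and $b'$ each have two neighbors. Except in type $G_2$, the bond between $a$ and $b$ is simple.
\end{pro}

\begin{proof}
In type $G_2$, suppose $f_b$ is not constant on an $a$-segment. As in the last proof, Lemmas \ref{lem:move}(ii) and \ref{lem:thin} give a compact set of dimension at least five which $f$ embeds in a fiber of $\pi_b$. That fiber is a line, so this is impossible.

In types $A_3$, $B_3$, $C_3$, and $D_4$, let $b=b'$ be the central vertex. Then $m(b)=0$ and $m$ is positive on the leaves, so Lemma \ref{lem:count} shows that $f$ carries $b$ to $b$. Take for $a$ any leaf attached by a simple bond.

For the remaining types, counting positive roots gives the vertices at which $m$ is largest. We use Bourbaki's numbering.
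\[
\begin{array}{l|c|l}
\text{type}&\text{maximizers}&\text{values of }m\\ \hline
A_n,\ n\geq4&1,n&\binom{i-1}2+\binom{n-i}2\\[3pt]
B_n,C_n,\ n\geq4&1&\binom{i-1}2+(n-i-1)^2\text{ for }i<n;\\[2pt]
&&\binom{n-1}2\text{ for }i=n\\[3pt]
D_n,\ n\geq5&1&\binom{i-1}2+2\binom{n-i-1}2\text{ for }i\leq n-2;\\[2pt]
&&\binom{n-2}2+1\text{ for }i\geq n-1\\[3pt]
E_6&1,6&10,6,4,2,4,10\\
E_7&7&15,9,7,4,5,10,20\\
E_8&8&21,13,11,7,7,11,20,36\\
F_4&1,4&3,1,1,3
\end{array}
\]
Every maximizer is a leaf, attached by a simple bond to a vertex with two neighbors. When there are two maximizers, the edges containing them are disjoint. Let $a$ be a maximizer. By Lemma \ref{lem:count}, $f_i$ can vary on an $a$-segment only if $i$ is a maximizer.

Suppose $f_i$ and $f_j$ both vary on one $a$-segment, with $i\neq j$. Let $T=\{j,l\}$ be the edge containing $j$, so that $T\subset i^\perp$. In the proof of Lemma \ref{lem:count} for $i$ we may shrink $V$ so that $\pi_T\circ f$ is also thin. Since $m(a)=m(i)$, the set $f(L)$ has full dimension in its coset of $\fN_{i^\perp}$, and so contains an open subset of that coset. This open set contains $j$-segments on which $x_l$ takes uncountably many different constant values. Their preimages are connected subsets of $V$ on which $f_l$ is constant and $\pi_T\circ f$ is not. This contradicts Lemma \ref{lem:thin}(i).

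By injectivity, exactly one coordinate $f_{a'}$ thus varies on each $a$-segment. By continuity and connectedness, $a'$ does not depend on the segment. Let $b'$ be its neighbor. By Lemma \ref{lem:move}, $\pi_{\{a',b'\}}\circ f$ is thin near each $z$ in $z\fN_{\{a\}\cup a^\perp}$. This neighborhood is covered by $a$-segments, on which $f_{b'}$ is constant and $f_{a'}$ is not. By Lemma \ref{lem:thin}(i), $f_{b'}$ takes countably many values there, so it is constant. As $\{a\}\cup a^\perp=\Gamma\setminus\{b\}$, $f$ carries $b$ to $b'$.
\end{proof}

The next result applies to any pair of vertices.

\begin{pro}\label{pro:rational}
Suppose $f$ carries $b$ to $b'$, and let $i\sim b'$. Then $f_i$ is constant on $c$-segments for $c\in b^\perp$, and $\pi_i\circ f$ is real analytic on $c$-segments for all $c\neq b$.
\end{pro}

\begin{proof}
Work on a product of connected open sets $U\subset\fR$ and $U'\subset\fK$. There $g(x)=M'(f(xk))$ is independent of $k$. It is locally $\alpha$-H\"older along each direction $v(k)$, and so locally $\alpha$-H\"older for the distance of $\fR$. It is nowhere locally constant, because $f_{b'}$ is one of its coordinates and $f$ is open. Fix $x_0\in U$. We claim that there is a nonzero linear map $A:W\to W'$ with
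\begin{equation}\label{eq:linear}
Av(k)\in\mR\,v'(f(x_0k))\qquad\text{for all }k\in U'.
\end{equation}

For small $\epsilon>0$ put $\tau(x)=\epsilon-d(x_0,x)$. Consider the quantity
\[
\tau(x)\,|g(y)-g(x)|\,/\,d(x,y)^\alpha
\]
over pairs with $0<d(x,y)\leq\tau(x)/10$. Its supremum is finite and positive. Choose a pair attaining at least half of it, set $r=d(x,y)$, and define on $B(o,2)$
\[
g_\epsilon(h)=\frac{g(x\delta_rh)-g(x)}{|g(y)-g(x)|}.
\]
Since $\tau\geq4\tau(x)/5\geq8r$ on $B(x,2r)$, we have $|g_\epsilon(h)-g_\epsilon(h')|\leq3d(h,h')^\alpha$ whenever $d(h,h')\leq1/2$. Along a sequence $\epsilon\to0$, the $g_\epsilon$ converge locally uniformly to a nonconstant mapping $g_0$.

By \eqref{eq:dM}, the increment of $g_\epsilon$ on a $v(k)$-segment is the integral of the rescaled $v'\circ f$ against the $X_{b'}$-coordinate of $g_\epsilon$. The integrand tends to the constant $v'(f(x_0k))$, and its H\"older seminorm is $O(r^\alpha)$. By \eqref{eq:young}, all increments of $g_0$ on $v(k)$-segments are multiples of $v'(f(x_0k))$. Averaging left translates of $g_0$ against a smooth bump near $o$ gives a smooth nonconstant mapping with the same property. Its horizontal differential at a suitable point is the required $A$.

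Let $P(k)$ be the $X_{b'}$-coordinate of $Av(k)$. Then \eqref{eq:linear} reads
\[
P(k)\,v'(f(x_0k))=Av(k).
\]
The polynomial $P$ is not identically zero, since $A\neq0$. If $c\in b^\perp$, then $v$ is constant on $c$-segments. So is $v'\circ f$ where $P\neq0$, and hence everywhere by continuity. This gives the first assertion, by \eqref{eq:coords}.

For any $c\neq b$, on a dense family of $c$-segments in $x_0U'$ the mapping $v'\circ f$ is a quotient of polynomials of bounded degree. Normalizing the denominators and taking limits, the same is true on all these segments. A continuous rational function of one variable is analytic. Finally, a positive root of $\fK'$ can be added to $b'$ precisely when it involves a neighbor of $b'$. Hence $v'$ induces an analytic immersion of $\fK'/\fN_{(b')^\perp}$ in $W'$. The $\fR'$-component of $f$ is constant on our segment, so the continuous curve $f\cdot\fN_{(b')^\perp}$ is analytic there. The projection $\pi_i$ factors through this quotient.
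\end{proof}

Now let $a,b,b'$ be as in Proposition \ref{pro:first}. Let $\fH$ be the subgroup generated by the directions $X_b$ and $Y=[X_a,X_b]$, stratified with their span as first layer. It is $\fC$ in type $G_2$ and $\mR^2$ otherwise. Put
\[
E(s)=\Ad(e^{sX_a})X_b=X_b+sY.
\]
Given $z\in\Omega$ and a neighbor $a'$ of $b'$, define for small $h\in\fH$ and $s\in\mR$
\[
F_s(h)=f(zhe^{sX_a}),\qquad\sigma_s=x_{a'}\circ F_s,\qquad G=M'\circ F_s.
\]
The mapping $G$ is independent of $s$. Let $g=(g_1,g_2)$ be its coordinates along $X_{b'}$ and $[X_{a'},X_{b'}]$. An $E(s)$-segment in $\fH$ corresponds to a $b$-segment in $\fN$, so \eqref{eq:dM} gives
\begin{equation}\label{eq:slope}
\rd g_2=\sigma_s\,\rd g_1\qquad\text{along $E(s)$-segments.}
\end{equation}

\begin{pro}\label{pro:c1}
The derivative $\rho=X_bf_{b'}$ exists and is continuous on $\Omega$.
\end{pro}

\begin{proof}
Fix $z_0\in\Omega$. By injectivity and Proposition \ref{pro:first}, there is $a'\sim b'$ such that $f_{a'}(z_0e^{sX_a})$ takes distinct values at three small parameters $s_1=0,s_2,s_3$. For $z$ near $z_0$ and $h$ near $o$, the three numbers $\sigma_{s_l}(h)$ are bounded and uniformly separated.

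The mapping $g$ is $\alpha$-H\"older near $o$, since it is so in each direction $E(s)$. The mapping $h\mapsto zhe^{sX_a}$ takes horizontal vectors of $\fH$ into the first two layers of $\fn$, so $\sigma_s$ is $\alpha/2$-H\"older. Hence, by \eqref{eq:young} and \eqref{eq:slope}, the increment of $g_2-\sigma_{s_l}(h)g_1$ on an $E(s_l)$-segment in $B(h,r)$ is
\[
O(r^{2\alpha})+O(r^{\alpha/2}r^\alpha)=O(r^{3\alpha/2}).
\]
Proposition \ref{pro:schauder} applies with $\beta=3\alpha/2-1>0$, uniformly in $z$. Since $g_1(e^{tX_b})=f_{b'}(ze^{tX_b})$, the difference quotients defining $\rho$ converge uniformly near $z_0$.
\end{proof}

In the notation of this proof,
\begin{equation}\label{eq:Dg}
Dg(h)E(s)=\rho(zhe^{sX_a})\,\big(1,\sigma_s(h)\big).
\end{equation}
In particular, $Dg$ is invertible near $o$ if $\rho$ has no zeros.

\begin{pro}\label{pro:second}
Near any point where $\rho\neq0$, there are vertices $j\sim b$ and $j'\sim b'$ such that $f$ carries $j$ to $j'$.
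\end{pro}

\begin{proof}
Shrink $\Omega$ so that $\rho$ has no zeros. Suppose first that the rank is at least three, so $\fH=\mR^2$. By \eqref{eq:dM}, $G$ has the continuous directional derivatives
\begin{equation}\label{eq:DG}
E(s)G(h)=\rho(zhe^{sX_a})\,v'(F_s(h)).
\end{equation}
So $G$ is $C^1$, and the right side is affine in $s$. If $i,l$ are distinct neighbors of $b'$, then by \eqref{eq:coords} the four functions $\rho$, $\rho f_i$, $\rho f_l$, $\rho f_if_l$ are affine on each $a$-segment. They satisfy
\[
(\rho f_i)(\rho f_l)=\rho\cdot(\rho f_if_l).
\]
Homogenize them to linear forms in two variables. Unique factorization then shows that $f_i$ or $f_l$ is constant. Thus exactly one coordinate $f_{a'}$ varies on each $a$-segment, and by continuity $a'$ is independent of the segment.

Outside type $D_4$, let $j$ and $j'$ be the neighbors of $b$ and $b'$ other than $a$ and $a'$. In type $D_4$ the preceding argument applies to all three leaves. The assignment $a\mapsto a'$ is then a permutation, because $f$ locally embeds cosets of $\fK\cong\mR^3$ in such cosets. In this case let $j\neq a$ be a leaf and $j'$ its image. In either case, using Proposition \ref{pro:rational} for $c\in b^\perp$, the function $f_{j'}$ is constant on $c$-segments for all $c\notin\{b,j\}$.

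It remains to treat $b$-segments. The continuous function $\mu=x_{j'}\circ F_s$ is independent of $s$. Let $g_3,g_4$ be the coordinates of $G$ along $[X_{j'},X_{b'}]$ and $[X_{j'},[X_{a'},X_{b'}]]$. By \eqref{eq:coords} and \eqref{eq:DG},
\[
\rd g_3=\mu\,\rd g_1,\qquad\rd g_4=\mu\,\rd g_2.
\]
By \eqref{eq:Dg}, $(g_1,g_2)$ are local $C^1$ coordinates. The first equation makes $g_3$, and hence $\mu$, a function of $g_1$ alone. The second makes $\mu$ a function of $g_2$ alone. So $\mu$ is locally constant, as required.

Now suppose the type is $G_2$, so that $\fH=\fR=\fC$ and $a'=a$. We show that $f$ carries $a$ to $a$, using the rigidity of horizontal lines found by Bryant and Hsu \cite{BH}. After a left translation we may take $z=o$ and write
\[
F_s(h)=\bar f(h)\,e^{\sigma_s(h)X_a},\qquad g=[\bar f\,].
\]
The mapping $\bar f$ is open. It is locally $\alpha$-H\"older as a mapping of $\fC$, since $\pi_b$ is locally Lipschitz and the estimate can be checked on $E(s)$-segments.

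Any point of $\fC$ and basis of its first layer determine coordinates $(x,q,p,u,w)$ centered at that point, in which $(x,q)$ are the first-layer coordinates and the horizontal distribution is
\[
\rd p=q\,\rd x,\qquad\rd u=p\,\rd x,\qquad\rd w=q^2\,\rd x.
\]
By \eqref{eq:horizontal} and Proposition \ref{pro:schauder}, $\bar f$ sends a horizontal $C^1$ curve $c$ to a horizontal $C^1$ curve with velocity $Dg(c)\dot c$. Here velocities are identified with vectors of the first layer.

Fix $h$ and $s$. By Peano's theorem there is a short horizontal $C^1$ curve $c$ starting at $h$ with
\[
\dot c=Dg(c)^{-1}Dg(h)E(s).
\]
Then $\bar f\circ c$ has constant velocity. Choose target coordinates in which it runs from the origin along the positive $x$-axis. A horizontal curve from $h$ which is $C^1$-close to $c$ has an image with $\dot x>0$, and that image ends in $\{w\geq0\}$. The image of $c$ ends in $\{w=0\}$. Since $\bar f$ is open, the endpoints of these nearby curves cannot cover a neighborhood of the endpoint of $c$.

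Choose source coordinates at $h$ with $E(s)$ as the $x$-direction. Then $c$ is given by a $C^1$ function $q(x)$ on $[0,L]$, with $q(0)=q'(0)=0$. Its endpoint is
\[
\Big(L,\ q(L),\ \int_0^Lq\,\rd x,\ \int_0^L(L-x)q\,\rd x,\ \int_0^Lq^2\,\rd x\Big).
\]
Under variations of $L$, and of $q$ with $q(0)$ fixed, this is a submersion unless $1,x,q$ are linearly dependent on $[0,L]$. So $q$ is affine, and therefore zero. Thus $c$ runs along the $E(s)$-segment from $h$, and $Dg\,E(s)$ has constant direction on it. By \eqref{eq:Dg}, $\sigma_s$ is constant there. As $h$ and $s$ were arbitrary, $f_a$ is constant on $b$-segments.
\end{proof}

We use the following special case of a theorem of Katok and Spatzier \cite[Theorem 2.1]{KS}.

\begin{thm}\label{thm:ks}
Let $u$ be a continuous function on an open subset of $\fN$. If $X_i^ku$ exists and is continuous for all $i\in\Gamma$ and $k\geq1$, then $u$ is $C^\infty$-smooth.
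\end{thm}

\begin{pro}\label{pro:two}
Suppose $f$ carries $b$ to $b'$ and $j$ to $j'$, where $j\sim b$ and $j'\sim b'$. Then $f$ is the restriction of an element of $\Aut(\fg)$.
\end{pro}

\begin{proof}
Put $p=\pi_{b'}\circ f$, with values in $\fR'$ in exponential coordinates. It is constant on $c$-segments for $c\neq b$. It is analytic on $b$-segments, by Proposition \ref{pro:rational} applied to $j,j'$. In a closed ball in $\Omega$, consider the points $z$ for which $t\mapsto p(ze^{tX_b})$ extends holomorphically to $|t|<1/n$ with bound $n$. For large $n$ these sets are closed by Montel's theorem, and they cover the ball. By Baire's theorem one of them contains a nonempty open set $U$. There all $X_b^kp$ are continuous, again by Montel's theorem. So $p$ is smooth on $U$, by Theorem \ref{thm:ks}.

Next we recover $f$ from $p$. Let $b'=i_0,i_1,\ldots,i_n$ be a path without repetitions in $\Gamma$. Send $X_{i_k}$ to the elementary matrix with entry $1$ in position $(k+1,k)$, with indices running from $0$ to $n+1$, and send the other generators to zero. The Serre relations hold, so this defines a representation of $\fN$. The entries $\zeta_0,\ldots,\zeta_n$ of its last row satisfy $\zeta_n=x_{i_n}$ and, on horizontal vectors,
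\[
\rd\zeta_k=\zeta_{k+1}\,\rd x_{i_k}\qquad(k<n).
\]
In particular $\zeta_0$ factors through $\pi_{b'}$. Where $\zeta_k\circ f$ and $f_{i_k}$ are smooth and $X_cf_{i_k}\neq0$, \eqref{eq:horizontal} gives
\begin{equation}\label{eq:recover}
\zeta_{k+1}\circ f=\frac{X_c(\zeta_k\circ f)}{X_cf_{i_k}}.
\end{equation}
Since $f$ is open, no $f_i$ is constant on an open set. So wherever $f_{i_k}$ is smooth, a suitable $c$ exists at a dense open set of points. Induction on $n$, and then on $k$, shows that all the $f_i$ are smooth on a dense open subset of $U$, and are determined there by $p$. On that subset,
\begin{equation}\label{eq:ode}
X_cf=\sum_i(X_cf_i)\,X_i|_f
\end{equation}
by \eqref{eq:horizontal}, so $f$ is smooth by Theorem \ref{thm:ks}. Being open, it is a local diffeomorphism somewhere, by Sard's theorem, and it is contact there by \eqref{eq:ode}. By Theorem \ref{thm:smooth}, there is $\Phi\in\Aut(\fg)$ such that the interior $O$ of $\{f=\Phi\}$ is nonempty.

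Suppose a $c$-segment in $\Omega$ starts in $O$ and first leaves $O$ at $z$. Then $\Phi(z)=f(z)\in\fN$. Extend the part of the segment ending at $z$ slightly, and thicken it to an open union $O'\subset\Omega$ of $c$-segments starting in $O$, with $\Phi(O')\subset\fN$. By analyticity along segments, $p=\pi_{b'}\circ\Phi$ on $O'$. By \eqref{eq:recover} and continuity, $f_i=x_i\circ\Phi$ on $O'$ for all $i$. So $f$ and $\Phi$ solve the same equation \eqref{eq:ode} along each segment, with the same initial value. Hence $O'\subset O$, a contradiction. Any two points of $\Omega$ are joined by a chain of segments, so $O=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Near any point of $\Omega\subset\cF$ we may compose $f$ on both sides with automorphisms so that it maps an open subset of $\fN$ into $\fN$. Propositions \ref{pro:first} and \ref{pro:c1} then give vertices $b,b'$ and a continuous function $\rho=X_bf_{b'}$, while $X_cf_{b'}=0$ for $c\neq b$. Since $f$ is open, $\rho$ is not identically zero. By Propositions \ref{pro:second} and \ref{pro:two}, $f$ agrees with an automorphism near each point where $\rho\neq0$.

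Thus there is $\Phi\in\Aut(\fg)$ for which the interior $O$ of $\{f=\Phi\}$ is nonempty. Let $z\in\Omega\cap\overline O$, and make the above normalization of $f$, and with it of $\Phi$, at $z$. The identities
\[
X_b(x_{b'}\circ\Phi)=\rho,\qquad X_c(x_{b'}\circ\Phi)=0\quad(c\neq b)
\]
hold on $O$ near $z$, and so at $z$ by continuity. The horizontal differential of $\Phi$ is invertible, so $\rho(z)\neq0$. Hence $f$ agrees near $z$ with an automorphism. That automorphism agrees with $\Phi$ on a nonempty open set, and so on all of $\cF$ by analyticity. Therefore $z\in O$. Since $\Omega$ is connected, $O=\Omega$.
\end{proof}

\end{document}
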